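\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\title{Excluding $M(K_4)$ from oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every loopless oriented matroid with no $M(K_4)$-minor has a nowhere-zero $3$-coflow. This settles the first non-trivial case of Hadwiger's conjecture for oriented matroids. We derive it from a stronger result: an oriented matroid is generalized series-parallel, in the sense of Goddyn, Hochst\"attler, and Neudauer, if and only if it has no $M(K_4)$-minor.
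\end{abstract}

\section{Introduction}

In 1943, Hadwiger \cite{Had} proved that loopless graphs with no $K_4$-minor are $3$-colorable. Work of Hochst\"attler and Ne\v{s}et\v{r}il \cite{HNe} extends the notion of coloring to oriented matroids. A \emph{coflow} of an oriented matroid $M$ on $E$ is an integer combination of its signed cocircuits, regarded as vectors in $\{0,\pm1\}^E$. It is a \emph{nowhere-zero $k$-coflow} if all of its entries lie in $\{\pm1,\dots,\pm(k-1)\}$. A graph is $k$-colorable exactly when its oriented matroid has such a coflow, which led Goddyn, Hochst\"attler, and Neudauer \cite{GHN} to the following conjecture.

\begin{conjecture}\label{conj}
Every loopless oriented matroid with no $M(K_4)$-minor has a nowhere-zero $3$-coflow.
\end{conjecture}

The proof for graphs rests on the fact that $K_4$-minor-free graphs are series-parallel. No comparable description is known for orientable matroids with no $M(K_4)$-minor, which can be arbitrarily dense and arbitrarily highly connected. Conjecture \ref{conj} is recorded as open in \cite{GPH} and, very recently, in \cite{RS}. Our main result confirms it.

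\begin{theorem}\label{thm: main}
If $M$ is a loopless oriented matroid with no $M(K_4)$-minor, then $M$ has a nowhere-zero $3$-coflow.
\end{theorem}

Call a coflow \emph{short} if it has one or two nonzero entries, each equal to $\pm1$. Following \cite{GHN}, an oriented matroid is \emph{generalized series-parallel} if each of its non-empty simple minors has a short coflow. Theorem \ref{thm: main} will follow from an excluded-minor characterization of this class.

\begin{theorem}\label{thm: GSP}
An oriented matroid is generalized series-parallel if and only if it has no $M(K_4)$-minor.
\end{theorem}

These results draw on three lines of research: coloring oriented matroids, the structure of coflow lattices, and ordinary points in pseudoline arrangements. We begin with coloring. Hadwiger's conjecture for regular matroids is equivalent to the conjecture for graphs together with Tutte's $4$- and $5$-flow conjectures \cite{GH}, and a recent preprint gives counterexamples among graphs of large chromatic number \cite{OAI}. Beyond regular matroids, Conjecture \ref{conj} was verified for bicircular matroids \cite{GHN}, lattice path matroids \cite{AH}, and positroids \cite{CH} by finding a so-called positive coline. Guzm\'an-Pro and Hochst\"attler \cite{GPH} showed that positive colines need not exist, and proved the following with a weaker condition on colines and results from \cite{HNi}.

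\begin{theorem}[Guzm\'an-Pro, Hochst\"attler \cite{GPH}]
Oriented cobicircular matroids, and $M(K_4)$-minor-free oriented matroids of corank at most three, are generalized series-parallel.
\end{theorem}

They also raised the possibility that Theorem \ref{thm: GSP} holds. Instead of searching for one suitable coline, we study the group $A(M)=\bZ^E/\Lambda(M)$, where $\Lambda(M)$ is the lattice of coflows. Hochst\"attler and Nickel \cite{HNi} determined this lattice, in dual form, when $M$ is uniform or has corank three. Our proof relies on the following new structural result.

\begin{theorem}\label{thm: cyclic}
If $M$ is a $3$-connected oriented matroid of rank at least four with no $M(K_4)$-minor, then $A(M)$ is cyclic.
\end{theorem}

Finally, our arguments in rank three adapt the counting methods of Melchior \cite{Mel} and of Kelly and Moser \cite{KM}; see \cite{KR} for the latter in the setting of pseudolines. In higher rank we apply the Sylvester--Gallai theorem to contractions, an idea that goes back to Motzkin \cite{Mot}.

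Section \ref{sec: prelim} gives background and translates coflows into weightings. Section \ref{sec: rank 3} treats rank three, and Section \ref{sec: conn} supplies the connectivity lemmas needed for induction. In Section \ref{sec: units} we show that many elements have the same weight up to sign. We prove Theorems \ref{thm: main}, \ref{thm: GSP}, and \ref{thm: cyclic} in Section \ref{sec: main}, and close with open problems in Section \ref{sec: future}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Oriented matroids}

We follow \cite{BLSWZ} and \cite{Oxley}, and apply matroid terms to an oriented matroid through its underlying matroid. Until the last two proofs of Section \ref{sec: main}, all oriented matroids are simple. For a flat $F$, we write $M/F$ for the \emph{simplification} of the contraction. Its points are written $F'/F$, where $F'$ is a flat covering $F$. The line spanned by $x$ and $y$ is $xy$, and a line is \emph{long} if it has at least three points. A \emph{triad} is a $3$-element cocircuit.

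Two facts will be used often. The first is the Sylvester--Gallai theorem: every simple oriented matroid of rank at least three has a $2$-point line \cite[Section 6.1]{BLSWZ}. The second is that a line meeting a cocircuit $C$ has at most one point outside $C$. So every long line meeting $C$ lies in $\cl(C)$, and contracting a point outside $\cl(C)$ does not identify a point of $C$ with any other point.

A \emph{cover} of $M$ is a pair of flats $(X,Y)$ with $X\cup Y=E$, and its \emph{order} is $r(X)+r(Y)-r(M)$. Every line joining $E-X$ to $E-Y$ has two points. The matroid $M$ is $3$-connected if and only if every cover by two proper flats has order at least two. In that case, if $r(M)\ge3$, every cocircuit has rank at least three. If $r(M)\ge4$, then distinct rank-$3$ cocircuits $C,C'$ also span distinct planes, since otherwise $(\cl(C),E-(C\cup C'))$ would be a cover of order at most one.

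\begin{definition}
An oriented matroid is \emph{admissible} if it is simple and $3$-connected, has rank at least two, and has no $M(K_4)$-minor. A flat $F$ is \emph{contractible} if $M/F$ is $3$-connected.
\end{definition}

\subsection{Weightings}

A \emph{weighting} is a function $w$ from $E$ to an abelian group. Reorienting $e$ negates $w_e$, and we write $a=\pm b$ to mean $a\in\{b,-b\}$.

\begin{definition}
A weighting $w$ is \emph{balanced} if $X\cdot w=\sum_e X_ew_e=0$ for every signed cocircuit $X$. It is \emph{tame} if $w=4w'$ for some balanced $w'$, and \emph{binary} if it is balanced and takes values in $\bF_2$.
\end{definition}

The natural map $E\to A(M)$ is balanced, and we call it the \emph{universal weighting}. There is a short coflow supported in a set $Z$ exactly when some element of $Z$ has universal weight zero, or two elements of $Z$ have the same universal weight up to sign. Balanced weightings with values in an $\bF_p$-vector space are tame when $p$ is odd.

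If $F'$ covers $F$, put $w(F'/F)=Y\cdot w$, where $Y$ is a signed cocircuit of $M|F'$ with support $F'-F$. The sign of $Y$ is fixed by the orientation of the point $F'/F$. This defines a weighting of $M/F$, compatibly with repeated contraction, and it is balanced, tame, or binary whenever $w$ is.

Let $e$ be a point of a line $\ell$. After reorienting points other than $e$, we can label $\ell$ as $e=0,1,\dots,k$ so that its signed cocircuits are $\pm(1,\dots,1,0,-1,\dots,-1)$. Put $\rho_i=\sum_{j<i}w_j-\sum_{j>i}w_j$. Then $\rho_i=\pm w(\ell/i)$, and
\begin{equation}\label{eq: line}
\rho_i+w_i=\rho_{i+1}-w_{i+1}\quad(0\le i<k),\qquad \rho_k+w_k=-(\rho_0-w_0).
\end{equation}
For $h\ne e$, the value $\rho_h$ comes from the cocircuit of $M|\ell$ that is zero at $h$ and positive at $e$. Deleting points of weight zero does not change the remaining values $\rho_h$.

If $r(M)=2$ and $w$ is balanced, then each $\rho_i$ is zero. So all weights agree up to sign, and they vanish if the number of points is even; this is the observation on colines used in \cite{GPH}. For a balanced weighting and a flat $F$ of corank two, we write $c(F)$ for the common weight, up to sign, of the points of $M/F$. If $c(F)\ne0$, then $M/F$ has an odd number of points, so $F$ is contractible.

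\begin{lemma}\label{lem: two lines}
Let $\ell_1$ be a line through $e$ with $w(\ell_1/e)\ne0$.
\begin{enumerate}[(i)]
\item If $\rho_h$ is the same for all $h\in\ell_1-e$, then $w_e=\rho_h$ and $w_h=\pm w(\ell_1/e)$ for all such $h$.
\item If a plane $P$ is the union of $\ell_1$ and another line $\ell_2$ through $e$, then $w(P/hg)=\pm(\rho_h+\rho_g-w_e)$ for all $h\in\ell_1-e$ and $g\in\ell_2-e$.
\item Suppose in (ii) that $3u\ne0$, that $\rho_x=\pm u$ for all $x\in P-e$, and that each $w(P/hg)$ is in $\{0,\pm u\}$. Then $w_e=\pm u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), equation \eqref{eq: line} gives $w_{i+1}=-w_i$ for $1\le i<k$. As $w_1+\dots+w_k\ne0$, the number $k$ is odd, and both conclusions follow. For (ii), restrict to $\ell_1$ and $\ell_2$ the cocircuit of $M|P$ that is zero on $hg=\{h,g\}$ and positive at $e$. In (iii), we may assume by (i) that $u\ne-u$ and that $\rho$ takes both values on $\ell_1-e$. Then $-w_e$ and $2\rho_g-w_e$ both lie in $\{0,\pm u\}$. Since $2u\notin\{0,\pm u\}$, we have $w_e\ne0$.
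\end{proof}

\section{Rank three}\label{sec: rank 3}

We start with two lemmas about points and lines.

\begin{lemma}\label{lem: modular}
Let $M$ have rank three and no $M(K_4)$-minor, and let $H$ be a line with $r(E-H)=3$. Then some line is disjoint from $H$, and no nonzero balanced weighting vanishes on $E-H$.
\end{lemma}
\begin{proof}
Take three non-collinear points outside $H$. If the three lines they span all meet $H$, we obtain $M(K_4)$. So some line $\ell$ misses $H$. If a balanced weighting vanishes outside $H$ and $x\in\ell$, then $c(x)=0$, and $w_b=\pm w(xb/x)=0$ for all $b\in H$.
\end{proof}

\begin{lemma}\label{lem: even}
Let $M$ be admissible of rank three, and let $B\ne\emptyset$ meet every cocircuit in an even number of points. Then $|B|$ is even, $B$ meets every line in an even number of points, and every cocircuit contains at least four points of $B$. In particular, $|B|\ge6$.
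\end{lemma}
\begin{proof}
The indicator of $B$ is a binary weighting, so $B$ meets every cocircuit by Lemma \ref{lem: modular}. Hence $B$ spans, and some line contains exactly two points of $B$. This gives both parity statements.

Suppose a cocircuit $C$ has $B\cap C=\{x,x'\}$, and take $y\in C-B$. Each line from $y$ to a point of $B-C$ contains $x$ or $x'$. So $B$ consists of four points, no three collinear. Every other point of $M$ lies on two lines that partition $B$. Two such points would form $M(K_4)$ with $B$. If there is at most one, then $M$ is a union of two lines and is not $3$-connected. So $|B\cap C|\ge4$ for every cocircuit $C$, and therefore $|B|\ge6$.
\end{proof}

For the rest of this section we represent $M$ by a centrally symmetric arrangement of pseudolines on the sphere. Points of $M$ are pseudolines, lines of $M$ are antipodal pairs of vertices, and topes are cells. A vertex is \emph{simple} if it is on exactly two pseudolines. When $M$ is admissible, each pseudoline contains at least three antipodal pairs of vertices. If one open side of a pseudoline has been chosen as an affine plane, we call the vertices on that side \emph{finite}.

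\begin{lemma}\label{lem: rank 3 short}
If $M$ is admissible of rank three and $z\in E$, then $M$ has a short coflow that is zero at $z$.
\end{lemma}
\begin{proof}
Let $n=|E|$ and let $t$ be the number of $2$-point lines. We first show that $5t\ge3n$, by a version of the count in \cite{KM}.

Fix a pseudoline $q$ and one of its sides. Cut $q$ into two halves at antipodal non-vertices, and direct all other pseudolines from one half to the other. The resulting digraph on the finite vertices is acyclic by the sweeping lemma \cite{FW}; to remove parallels, push $q$ slightly off its vertices. Call a source $v$ of any such digraph \emph{extreme}. Each pseudoline through $v$ has an edge from $v$ to $q$, and only one, since it has at least three pairs of vertices. Consecutive edges of this kind bound triangular cells with a side on $q$. Cutting $q$ inside such a side, and using both directions, gives two more extreme vertices. So $q$ has at least three.

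If an extreme vertex $v$ is simple, charge $(q,v)$ to $v$. Otherwise two of its triangles share an edge, which ends at a simple vertex on $q$, and we charge $(q,v)$ to that vertex. A simple vertex is on at most three triangular cells, since four would give $M(K_4)$. So each antipodal pair of simple vertices is charged at most three times in the first way, and at most once for each of its two pseudolines in the second way. Hence $5t\ge3n$.

If $\{p,x\}$ and $\{p,y\}$ are distinct lines, then $x$ and $y$ have the same universal weight up to sign. So if the lemma fails, each point forms a $2$-point line with at most one point other than $z$. Then $2t\le n+1$, and thus $n\le5$. Since cocircuits have rank three, $M$ is an orientation of $U_{3,5}$. But then $t=10$, a contradiction.
\end{proof}

The next proposition contains the main geometric input. The function $f$ in its proof is invariant under cocircuit reversals, in the sense of Gioan \cite{Gioan}.

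\begin{proposition}\label{prop: types}
Let $w$ be a tame weighting of an admissible oriented matroid of rank three. We can assign to each point $p$ a value $u_p$ so that either $u_p=w_p=c(p)=0$, or $u_p\ne0$ and $p$ is assigned one of the following types:
\[
\begin{array}{lll}
\text{regular:}&w_p=\pm u_p,&c(p)=\pm u_p;\\
\text{double:}&w_p=0,&c(p)=\pm2u_p;\\
\text{tip:}&w_p=\pm2u_p,&c(p)=0.
\end{array}
\]
Moreover, the following hold.
\begin{enumerate}[(i)]
\item If $q$ is a tip, then every line through $q$ is long, and every other point $p$ is regular with $u_p=\pm u_q$.
\item If $u_p\ne0$ and a line through $p$ has another point of nonzero weight, then it has such a point $q$ with $u_q=\pm u_p$.
\item If $u=u_q\ne0$ for some $q$, then the set of regular points $p$ with $u_p=\pm u$ meets every cocircuit in an even number of points and contains a $2$-point line.
\end{enumerate}
\end{proposition}
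\begin{proof}
Write $w=4w'$ with $w'$ balanced, and put $f(T)=T\cdot w'$ for each cell $T$. Opposite cells at a vertex $X$ have the form $X\circ T$ and $X\circ(-T)$, so their values sum to $2X\cdot w'=0$. If the cells on the positive and negative sides of an edge of $p$ have values $\alpha$ and $\beta$, then those at the next edge have values $-\beta$ and $-\alpha$. We call $\alpha,\beta$ the \emph{side values} of $p$. They satisfy
\[
w_p=2\alpha-2\beta\qquad\text{and}\qquad c(p)=\pm(2\alpha+2\beta).
\]

\begin{claim}\label{claim: tip}
Suppose the side values of $q$ satisfy $2\alpha\ne0$, $2\beta\ne0$, and $\alpha\ne\beta$. Then $\beta=-\alpha$, every line through $q$ is long, and every other point has exactly one side value in $\{\pm\alpha\}$.
\end{claim}
\begin{proof}
We work on the positive side of $q$. The sets $\{\alpha,-\beta\}$ and $\{-\alpha,\beta\}$ are disjoint. Put $d(T)=0$ if $f(T)$ is in the first, $d(T)=2$ if it is in the second, and $d(T)=1$ otherwise. Then $d=0$ on cells with an edge on $q$, and the values of $d$ on opposite cells at a finite vertex sum to $2$. In particular, the change in $d$ on crossing a pseudoline does not depend on where it is crossed.

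The other pseudolines fall into at least three parallel classes, according to where they meet $q$. Each class cuts the plane into strips, two of which are half-planes. For each class choose one of its two vertices $v$ on $q$. Let $d_v$ be the function whose value on a strip of this class is the value of $d$ on the cell of that strip at $v$. It vanishes on both half-planes. We have
\[
d=\sum_v d_v,
\]
because both sides change equally across each pseudoline and vanish on a cell with an edge on $q$.

Suppose that $d=d_v$ for one class $v$. Each pseudoline of this class contains a finite vertex, so $d_v$ alternates between $0$ and $2$ on consecutive strips. Then every finite vertex lies on a pseudoline of this class. So the line of $M$ corresponding to $v$ meets every line, contrary to Lemma \ref{lem: modular}. Hence at least two of the functions $d_v$ are nonzero. Strips from different classes intersect and $0\le d\le2$, so each $d_v$ takes only the values $0$ and $1$.

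A \emph{band} is a maximal union of consecutive strips of a class $v$ on which $d_v=1$. A \emph{parallelogram} is the intersection of two bands from different classes. Thus $d=2$ exactly on the parallelograms. Suppose a pseudoline $p$ meets the interior of a parallelogram. It cannot cross the boundary away from a corner, since all cells at the crossing would have $d\ge1$ and one would have $d=2$. So $p$ passes through two opposite corners. Then $p$, $q$, and the four sides form $M(K_4)$. Therefore every parallelogram is a cell.

A pseudoline inside a band would cut a parallelogram. So would a pseudoline of class $v$ between two strips with $d_v=0$: its edge at $v$ has $d=0$ on both sides, so its next edge has $d=2$ on both sides. Thus every pseudoline other than $q$ bounds exactly one band. It follows that every class has at least two members, and that every finite vertex on the boundary of a band is a corner of a parallelogram in that band.

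Follow a band toward $v$ to its last parallelogram $\Pi$. The cells opposite $\Pi$ at its two corners nearest $v$ are the cells at $v$ in the two neighboring strips. Both have value $-f(\Pi)$. Applying this to each band of the class shows that the cells at $v$ in the two half-planes have equal values. These values are $\alpha$ and $-\beta$, so $\beta=-\alpha$. The last assertion holds because $d$ changes by one across each pseudoline other than $q$.
\end{proof}

Let $p$ have side values $\alpha,\beta$. If $2\alpha=2\beta=0$, put $u_p=0$. Otherwise we may assume that $2\alpha\ne0$, and we put $u_p=2\alpha$. Call $p$ regular if $2\beta=0$, double if $\beta=\alpha$, and a tip if $\beta=-\alpha$. Claim \ref{claim: tip} shows that these cases are exhaustive, and then that (i) holds.

For (ii), start at a cell next to $p$ with value $\pm\alpha$ at the given vertex, and rotate away from $p$. Each pseudoline $q$ bounding a cell of value $\pm\alpha$ has $u_q=\pm u_p$. If $w_q=0$, then $q$ is not regular, so the next cell also has value $\pm\alpha$. The first pseudoline of nonzero weight that we reach is as required.

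For (iii), let $B$ be the given set. Choose an odd function $\sigma$ with values in $\{0,\pm1\}$ such that $\sigma(\alpha)\ne0$ exactly when $2\alpha=\pm u$, and put $\varphi=\sigma\circ f$. Crossing $p$ changes $|\varphi|$ exactly when $p\in B$. For a cocircuit $X$, the cells $X\circ T$ and $(-X)\circ T$ have equal values and are separated by precisely the support of $X$. So $B$ meets that support evenly.

Let $\cA$ consist of the pseudolines that bound a cell with $\varphi\ne0$. This subarrangement has rank three, and $\varphi$ is constant on its cells. Each of its edges borders a cell with $\varphi\ne0$, and pseudolines outside $\cA$ pass only through cells with $\varphi=0$. So they cross cells of $\cA$ only as diagonals, joining non-adjacent corners.

Suppose that every simple vertex of $\cA$ lies on a pseudoline outside $\cA$. At such a vertex two opposite cells have $\varphi=0$, and the other two have opposite nonzero values. If $k_v$ is the number of pseudolines of $\cA$ through a vertex $v$, and $s_T$ is the number of sides of a cell $T$ of $\cA$, then Euler's formula gives
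\[
\sum_v(3-k_v)+\sum_T(3-s_T)=6.
\]
Move $\frac12$ from each simple vertex to each of its two cells with $\varphi=0$. No vertex retains a positive amount, so some cell with $\varphi=0$ has $s$ sides and $j$ simple corners, where $3-s+j/2>0$. It has a diagonal, so $s\ge4$. Hence $s=j=5$, or $s=4$ and $j\ge3$. In the first case the signs of the five neighboring cells would alternate. In the second case both diagonals are present, and with the four sides they form $M(K_4)$.

So two pseudolines of $\cA$ meet at a simple vertex of the whole arrangement. Their side values have the form $\alpha,\beta$ and $\alpha,-\beta$. If $2\alpha$ and $2\beta$ were both nonzero, one of the two points would be a tip, contrary to (i). Hence both points are in $B$.
\end{proof}

\section{Contractible points}\label{sec: conn}

In this section we will collect the connectivity facts that let us descend to rank three. They do not require $M(K_4)$ to be excluded. Lemmas \ref{lem: uncross} and \ref{lem: guts} use standard arguments, close to those of Drummond, Gershkoff, Jowett, Semple, and Singh \cite{DGJSS}; we give proofs of the exact statements that we need.

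\begin{lemma}\label{lem: small}
Let $r(M)\ge3$ and suppose $M/e$ is $3$-connected. If $M$ is not $3$-connected, then $e$ lies in a cocircuit of rank at most two.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a cover by proper flats of order at most one, with $e\in X$. Its image in $M/e$ is a cover of order at most one whose first flat is proper. So $Y\cup e$ spans $M$. Thus $Y$ is a hyperplane avoiding $e$, and $r(E-Y)\le r(X)\le2$.
\end{proof}

For the rest of the section, $M$ is $3$-connected and has rank $r\ge4$. A \emph{seam} is a cover $(X,Y)$ of order two by proper flats with $X\cap Y\ne\emptyset$. A point is non-contractible exactly when it lies in both flats of a seam. Both flats of a seam have rank at least three, and $E-Y$ spans $X$ by $3$-connectivity.

\begin{lemma}\label{lem: uncross}
If $(X,Y)$ is a seam, then $E-Y$ contains a contractible point.
\end{lemma}
\begin{proof}
We may assume that $Y$ is maximal. Put $Z=E-Y$, and suppose that no point of $Z$ is contractible. Let $x\in Z$ lie in both flats of a seam $(P,Q)$. Since $r(Y)\ge3$, we may assume that $r(Y\cap Q)\ge2$. The cover $(\cl(X\cup P),Y\cap Q)$ then has order at least two. By submodularity, $(X\cap P,\cl(Y\cup Q))$ has order at most two, so the maximality of $Y$ gives $r(X\cap P)\le2$. If $r(Y\cap P)\ge2$, then likewise $r(X\cap Q)\le2$. Otherwise $P$ consists of a line and a point, and $E-Q$ is a cocircuit spanning $P$. So one of the following holds:
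\begin{enumerate}[(a)]
\item $X$ is the union of two lines through $x$;
\item $x$ is on a long line $L\subseteq Z$, and there is $y\notin X$ such that $L\cup y$ is a plane and $(L-x)\cup y$ is a cocircuit.
\end{enumerate}

Suppose that some $x$ satisfies (a). One of its two lines, say $L$, meets $Y$. As $Z$ spans $X$, there is $x'\in(L\cap Z)-x$. Now $L$ is long, and it is the only long line in $X$ through $x'$. So $x'$ also satisfies (a), which forces $X-L$ to be a single point. That point lies in $Z$ and satisfies neither (a) nor (b), a contradiction.

So every $x\in Z$ satisfies (b). Each $x'\in L-x$ is on no long line other than $L$, and therefore satisfies (b) with the same line. Thus $(X-L)\cup x$ and $(X-L)\cup x'$ are both proper flats of $M|X$. Hence $r(X-L)\le r(X)-2$, and $L$ is a separator of $M|X$. So $Z$ is a union of separators of $M|X$, and cannot span a point of $X\cap Y$, a contradiction.
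\end{proof}

\begin{lemma}\label{lem: active}
If $w$ is a nonzero weighting of $M$, then there is a contractible point $e$ such that the weighting of $M/e$ is nonzero.
\end{lemma}
\begin{proof}
Let $S$ be the support of $w$. Contracting a point outside $\cl(S)$ leaves the weighting nonzero. If all points are contractible, we may therefore assume that $S$ spans, and we take $e\in S$ on a line containing exactly two points of $S$. Otherwise, let $(X,Y)$ be a seam. By Lemma \ref{lem: uncross} we can take $e\in E-X$ if $S\subseteq X$, and $e\in E-Y$ if not.
\end{proof}

\begin{lemma}\label{lem: guts}
Let $w$ be balanced, and let $y$ be a non-contractible point of a contractible line $\ell$. Then there is a rank-$3$ cocircuit $C$ with $\ell-y\subseteq C$ and $y\in\cl(C)-C$. Moreover:
\begin{enumerate}[(i)]
\item for each line $\mu$ through $y$ that meets $C$, the weighted oriented matroids $M/\mu$ and $M/\ell$ are isomorphic up to reorientation;
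\item if $x\in C$ is non-contractible, then $xy$ is long, and $\cl(C)$ is the union of $xy$ and another line through $x$;
\item if $\ell$ has three non-contractible points, then $M/\ell$ has a triad.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem: small}, applied to $M/y$, gives $C$. Put $X=\cl(C)$. For (i), let $\mu\ne\ell$. Delete from $M/y$ all points of the cocircuit $C$ except $\ell/y$ and $\mu/y$. These two points are now in series, and contracting them in turn gives $M/\ell$ and $M/\mu$. So the two are isomorphic up to reorientation, with equal weights except possibly at the point corresponding to $X$. That point is in a cocircuit and both weightings are balanced, so its weights agree as well.

In (ii), the line $xy$ is contractible by (i). So there is a rank-$3$ cocircuit $C'$ containing $xy-x$ but not $x$. Then $X\cap\cl(C')=xy$, so $(X-xy)\cup x=X-C'$ is a line. Since $C$ has rank three, $xy$ contains a second point of $C$.

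For (iii), let $y_1,y_2,y_3$ be the three points, with cocircuits $C_1,C_2,C_3$. By (ii), the set $\cl(C_i)-\ell$ is collinear with each $y_j$ for $j\ne i$. So it is a single point $p_i$, which lies in $C_i$ and in neither of the other two cocircuits. Thus $E-(C_1\cup C_2\cup C_3)$ has rank at most $r-3$, and its union with $\ell$ does not span. Hence $\{p_1,p_2,p_3\}$ is a triad of $M$, and so of $M/\ell$.
\end{proof}

Call a line through $e$ \emph{good for $e$} if it is a $2$-point line $\{e,y\}$ and there is no rank-$3$ cocircuit $C$ with $e\in C$ and $y\in\cl(C)-C$. If such a line is contractible, then so is $y$, by Lemma \ref{lem: guts}.

\begin{lemma}\label{lem: good}
Suppose that $M$ has no triad and that $e$ lies in a non-spanning cocircuit. Then there is a cocircuit $D$ avoiding $e$ such that each point of $D$ lies in a non-spanning cocircuit, and each line from $e$ to $D$ is good for $e$, with at most one exception if $r=4$ and none if $r\ge5$.
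\end{lemma}
\begin{proof}
Let $C_1,\dots,C_k$ be the rank-$3$ cocircuits containing $e$, and put $X_i=\cl(C_i)$. If $k=0$, let $D$ avoid the closure of a non-spanning cocircuit containing $e$. If $k\ge1$ and $\bigcup X_i$ does not span, let $D$ avoid $\bigcup X_i$. In both cases $D$ is disjoint from a cocircuit, so it is non-spanning, and all lines from $e$ to $D$ are good. We may thus assume that $\bigcup X_i$ spans, so $k\ge2$.

Let $\lambda$ be a line through $e$ that meets some $C_i-e$ and is not good. We show that $\lambda\subseteq X_m$ for every $m$. This is clear if $\lambda$ is long. Otherwise $\lambda=\{e,a\}$ with $a\in C_i\cap(X_j-C_j)$ for some $j$. Then $X_i\cap X_j=\lambda$, so $e$ is on no long line. The flat $\nu=X_j-C_i=X_j-\{e,a\}$ contains $C_j-e$, so it is a long line. For $m\ne j$, the set $C_m\cap X_j$ lies on a line through $e$. So it has at most one point on $\nu$, and hence none. Therefore $X_j-C_m=\nu$ and $a\in C_m$, as required.

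In particular, there is at most one such line $\lambda$. If there is none, or if $r=4$, take $D\subseteq(C_1\cup C_2)-e$. Otherwise $k\ge3$, and each of $C_1,C_2,C_3$ has a point in neither of the others. Then the union of $\lambda$ and $E-(C_1\cup C_2\cup C_3)$ has rank at most $r-1$, and we take $D$ in its complement.
\end{proof}

\section{Points of equal weight}\label{sec: units}

We now carry the regular points of Proposition \ref{prop: types} to higher rank. Throughout this section, $M$ is admissible of rank $r$ and $w$ is tame or binary.

\begin{definition}
Let $u\ne0$. If $r=2$, then $u$ is a \emph{unit} of $M$ if all weights are $\pm u$. If $r=3$, let $B_u(M)$ be the set of points $p$ with $w_p=\pm u$ and $c(p)=\pm u$. If $r\ge4$, let $B_u(M)$ be the set of contractible points $e$ such that $u$ is a unit of $M/e$. For $r\ge3$, we call $u$ a \emph{unit} of $M$ if $B_u(M)\ne\emptyset$.
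\end{definition}

We abbreviate $B_u(M)$ to $B_u$. Suppose $r=3$. If $w$ is tame, then $B_u$ is the set of regular points $p$ with $u_p=\pm u$, and every nonzero $u_p$ is a unit. If $w$ is binary, then $B_1$ is its support, by Lemma \ref{lem: even}. Repeated use of Lemma \ref{lem: active} now gives the following.

\begin{lemma}\label{lem: unit}
If $w\ne0$, then $M$ has a unit. If $3w\ne0$, then $M$ has a unit $u$ with $3u\ne0$.
\end{lemma}

For $r\ge4$, a \emph{$u$-line} is a contractible line $\ell$ such that $u$ is a unit of $M/\ell$. For $e\in B_u$, let $\cL(e)$ be the set of lines $\ell$ through $e$ with $\ell/e\in B_u(M/e)$. These are all $u$-lines. The definitions, with Lemma \ref{lem: even} and Proposition \ref{prop: types}, give the following fact.
\begin{itemize}
\item[$(*)$] A contractible point $h$ of a $u$-line $\ell$ lies in $B_u$, except possibly when $r=4$, $w$ is tame, and $w(\ell/h)=0$. In that case $\ell/h$ is a double point of $M/h$, and $h\in B_v$ for some $v$ with $2v=\pm u$.
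\end{itemize}
Let $S(u)=\{\pm u\}$ if $3u\ne0$, and let $S(u)=\{0,\pm u\}$ if $3u=0$. In the latter case $S(u)$ is a group.

\begin{proposition}\label{prop: units}
If $r\ge3$ and $u$ is a unit of $M$, then the following hold.
\begin{enumerate}[(a)]
\item $M$ has no triad.
\item $w_e\in S(u)$ for all $e\in B_u$. If $w$ is binary, then $\sum_ew_e=r-1$ in $\bF_2$.
\item If $w$ is tame, then $B_u$ contains a $2$-point line, which can be chosen to be a $u$-line when $r\ge4$.
\item $B_u$ spans $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r=3$ this follows from Lemma \ref{lem: even} and Proposition \ref{prop: types}(iii). Let $r\ge4$, and proceed by induction.

If $\ell$ is a $u$-line, then $M/\ell$ has no triad. This holds by induction when $r\ge5$, and because $M/\ell$ has an odd number of points when $r=4$. So by Lemma \ref{lem: guts}(ii) and (iii), every $u$-line has at most two non-contractible points and at least one contractible point.

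\smallskip
\emph{Proof of (a).} Suppose $C$ is a triad. Every contractible point $x$ for which the weighting of $M/x$ is nonzero must lie in $C$, since otherwise $M/x$ has both a unit and a triad. In particular, $C$ contains $B_u$ and every contractible point of a $u$-line. Take $e\in B_u$. By (d) for $M/e$, some $\ell\in\cL(e)$ has a point $y\notin\cl(C)$. Then $y$ is non-contractible, and the cocircuit $C'$ given by Lemma \ref{lem: guts} differs from $C$. For $x\in C'-C$, the line $xy$ is a $u$-line disjoint from $C$, a contradiction.

\begin{claim}\label{claim: partner}
If $e\in B_u$ lies in a non-spanning cocircuit, then $\cL(e)$ contains a $2$-point line $\{e,y\}$ such that $y$ is contractible and lies in a non-spanning cocircuit.
\end{claim}
\begin{proof}
The cocircuit $D$ of Lemma \ref{lem: good} gives a cocircuit of $M/e$. So $D$ meets a line in $\cL(e)$ by (d), and it meets at least four when $r=4$, by Lemma \ref{lem: even}. One of these lines is good for $e$.
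\end{proof}

\emph{Proof of (b) for binary $w$.} Put $W=\sum_ew_e$. By induction, $W-w_e=r-2$ for all $e\in B_1$. So it suffices to find one point of $B_1$ with weight $1$. Take $e\in B_1$. Some $\ell\in\cL(e)$ has only contractible points: use Claim \ref{claim: partner} if it applies, and Lemma \ref{lem: guts} otherwise. As $w(\ell/e)=1$, some point of $\ell$ has weight $1$, and it lies in $B_1$ by $(*)$.

\smallskip
\emph{Proof of (b) and (c) for tame $w$.} Let $e\in B_u$. We distinguish three cases.

\smallskip
\emph{Case 1: $e$ lies in a non-spanning cocircuit.} Take $y$ as in Claim \ref{claim: partner}. If $r\ge5$, then $y\in B_u$ and $ey/y\in B_u(M/y)$, so $w_e\in S(u)$ by induction.

If $r=4$, then $w_y=\pm u$ and $c(ey)=\pm u$. So $ey/y$ is regular or double in $M/y$, and $w_e\in\{0,\pm u\}$. If it is regular, then $w_e=\pm u$ and $y\in B_u$. If it is double, then $y\in B_v$ with $2v=\pm u$. The argument just given applies to $y$ and $v$, and shows that $w_y\in\{0,\pm v\}$. Hence $v=\pm u$, so $3u=0$ and $y\in B_u$. In every event $w_e\in S(u)$, and $\{e,y\}$ satisfies (c).

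\smallskip
In the other two cases, every cocircuit containing $e$ spans $M$. By (c) for $M/e$, there is a plane $P=\ell_1\cup\ell_2$ with $\ell_1,\ell_2\in\cL(e)$. All points of $P$ are contractible, by Lemma \ref{lem: guts}. Below, $h$ denotes a point of $\ell_1-e$ and $g$ denotes a point of $\ell_2-e$. Since $hg=\{h,g\}$, we regard $g$ as a point of $M/h$, and $h$ as a point of $M/g$.

\smallskip
\emph{Case 2: every cocircuit containing $e$ spans, and $r=4$.} As $w(\ell_i/e)=\pm u$, there are points $h$ and $g$ of nonzero weight.

Suppose first that $c(hg)=0$ for some such pair. Then $g$ is a tip of $M/h$. By Proposition \ref{prop: types}(i) and $c(\ell_1)=\pm u$, we have $w_g=\pm2u$, all other points of $M/h$ lie in $B_u(M/h)$, and $\ell_2$ has a third point $g'$. In particular, $\rho_h=\pm u$ and $c(hg')=\pm u$. By symmetry, $w_h=\pm2u$ and all other points of $\ell_1-e$ have weight $\pm u$. The point $h$ is regular in $M/g'$, so $w_h=\pm u$ and $g'\in B_u$. Hence $3u=0$. Since $w_e$ is a signed sum of $\rho_h$ and weights on $\ell_1-e$, it lies in $S(u)$. The line $\{h,g'\}$ satisfies (c).

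We may now assume that $c(hg)\ne0$ whenever $w_h$ and $w_g$ are nonzero. For each such pair, $g$ is regular in $M/h$ and $h$ is regular in $M/g$. So there is a single $v$ such that $w_h$, $w_g$, and $c(hg)$ are $\pm v$ for all such pairs. If $w_h\ne0$, then Proposition \ref{prop: types}(ii), applied to the line $P/h$ of $M/h$, shows that the value assigned to $\ell_1/h$ is $\pm v$. So either $\rho_h=\pm u$ and $u=\pm v$, or $\rho_h=0$ and $u=\pm2v$. The same holds for each $g$ with $w_g\ne0$.

We apply Lemma \ref{lem: two lines} after deleting the points of weight zero from $P-e$. If every remaining $\rho_h$ is zero, then part (i) gives $w_h=\pm u$. So $v=\pm u$ in any case, and every remaining pair $\{h,g\}$ satisfies (c). If $3u=0$, then part (ii) gives $w_e\in S(u)$. If $3u\ne0$, then $u\ne\pm2v$, so all remaining $\rho_h$ and $\rho_g$ are $\pm u$. Part (iii) then gives $w_e=\pm u$.

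\smallskip
\emph{Case 3: every cocircuit containing $e$ spans, and $r\ge5$.} By (c) we may choose $P$ so that $M/P$ is $3$-connected and has unit $u$. We have $h\in B_u$ and $\ell_1/h\in B_u(M/h)$, so $\rho_h\in S(u)$ by induction. Likewise $g\in B_u$ and $\rho_g\in S(u)$. Every cocircuit of $M/hg$ containing $P/hg$ spans $M/hg$, so $M/hg$ is $3$-connected by Lemma \ref{lem: small}. Therefore $w(P/hg)\in\{0,\pm u\}$, by induction if $r\ge6$ and by Proposition \ref{prop: types} if $r=5$. Now Lemma \ref{lem: two lines}(ii) or (iii) gives $w_e\in S(u)$. This completes the proof of (b).

For (c), it remains to check that $hg$ is a $u$-line. This is immediate unless $r=5$ and $P/hg$ is a double point. In that case $M/hg$ has a unit $v$ with $2v=\pm u$. Applying (b) to $M$ and to $M/h$ gives $w_g\in S(u)\cap S(v)$. If $w_g\ne0$, then $v=\pm u$. If $w_g=0$, then $3v=0$, and again $v=\pm u$.

\smallskip
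\emph{Proof of (d).} For $e\in B_u$, the lines in $\cL(e)$ together span $M$, by induction. So the following claim finishes the proof.

\begin{claim}\label{claim: lift}
Let $e\in B_u$ and $\ell\in\cL(e)$. Either $\ell$ contains a second point of $B_u$, or $\ell\subseteq\cl(C)$ for a rank-$3$ cocircuit $C$ containing $e$ such that $C\cap B_u$ spans $\cl(C)$. In the latter case $C$ can be chosen so that either $C\subseteq B_u$, or $C-B_u=\{x\}$ and $\cl(C)$ is the union of two lines through $x$.
\end{claim}
\begin{proof}
Suppose all points of $\ell$ are contractible. By $(*)$, we may assume that $r=4$, that $w$ is tame, and that $\rho_h=0$ for all $h\in\ell-e$. Then $w_h=\pm u$ by Lemma \ref{lem: two lines}(i). Since $h\in B_v$ for some $v$, part (b) gives $h\in B_u$.

Now let $y\in\ell$ be non-contractible, and take $C$ from Lemma \ref{lem: guts}. Each line $xy$ with $x\in C$ is a $u$-line. We show that each contractible $x\in C$ lies in $B_u$. By $(*)$, we may assume that $r=4$ and that $M/x$ has a double point, and hence no tip. Some line in $\cL(e)$ has a point $y'\notin\cl(C)$. Both $ey'$ and $xy'$ are $2$-point lines, so $w_{y'}=\pm u$ and $y'$ is a regular point of $M/x$. Thus $x\in B_u$.

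Finally, suppose $x\in C$ is non-contractible. Then $\cl(C)$ is the union of $xy$ and another line through $x$, so $xy$ is the only long line through $y$ in $\cl(C)$. By Lemma \ref{lem: guts}(ii), every non-contractible point of $C$ lies on $xy$, and therefore equals $x$. The set $C-x$ has at least three points by (a), and it meets both lines. So it spans $\cl(C)$.
\end{proof}
This proves the proposition.
\end{proof}

We will use two consequences of Proposition \ref{prop: units}.

\begin{lemma}\label{lem: span}
If $r\ge3$ and $w\ne0$, then $w$ does not vanish on any cocircuit.
\end{lemma}
\begin{proof}
Suppose $w$ vanishes on a cocircuit $D$, and let $u$ be a unit. While $D$ is non-spanning, contract a point of $B_u$ outside $\cl(D)$. We may thus assume that $D$ spans. Now, while the rank is at least four, contract a point outside $D$ so that the weighting stays nonzero. To do so, use the Sylvester--Gallai theorem if the support has rank at least three, and otherwise take a point outside the closure of the support. The cocircuit $D$ remains spanning, with all weights zero. In rank three this contradicts Lemma \ref{lem: modular}.
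\end{proof}

\begin{lemma}\label{lem: six}
If $r\ge4$, $w$ is tame, and $u$ is a unit with $3u\ne0$, then at least six points have weight $\pm u$.
\end{lemma}
\begin{proof}
We first show that $|B_u|\ge5$ when $r=4$. Otherwise $B_u$ is a basis. For $e\in B_u$ we have $|\cL(e)|\ge6$, so the second outcome of Claim \ref{claim: lift} occurs. As there is no triad, its cocircuit has the form $C=\{x,x_1,x_2,p\}$, where $B_u=\{x_1,x_2,p,b\}$ and $\cl(C)$ is the union of $xp$ and a line $\lambda\supseteq\{x,x_1,x_2\}$. Apply the claim to $x_1$. Every cocircuit containing $x_1$ spans $\lambda$, so every line in $\cL(x_1)$ lies in $\cl(C)$ or in $\cl(\lambda\cup b)$. Since $|\cl(C)-\lambda|\le2$, at most two of these lines lie outside $\cl(\lambda\cup b)$. This contradicts Lemma \ref{lem: even} in $M/x_1$.

All points of $B_u$ have weight $\pm u$ and $B_u$ spans, so we may assume that $r\in\{4,5\}$. If $M$ has no rank-$3$ cocircuit, then Claim \ref{claim: lift} gives $|B_u|\ge1+|B_u(M/e)|\ge6$. So let $C$ be a rank-$3$ cocircuit. Successively contract points of $B_u$ outside $\cl(C)$ until the rank is three. The points of $C$ keep their weights, so by Lemma \ref{lem: even} at least four of them have weight $\pm u$. If $r=5$, then $B_u$ has two more points outside $\cl(C)$. If $r=4$, then $E-\cl(C)$ is another rank-$3$ cocircuit, and it supplies four more.
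\end{proof}

\section{The main proof}\label{sec: main}

We first show that $A(M)$ is cyclic. We write $\gen{a}$ for the subgroup generated by $a$.

\begin{proof}[Proof of Theorem \ref{thm: cyclic}]
Let $M$ be a counterexample of least rank $r\ge4$. For some prime $p$ there is a balanced weighting $w\colon E\to\bF_p^2$ whose values generate $\bF_p^2$. Composing $w$ with a nonzero linear functional gives a nonzero tame or binary weighting. So by Lemma \ref{lem: span}, the weights on each cocircuit generate $\bF_p^2$.

If $p=2$ and $r=4$, then the three resulting binary weightings each have total weight $1$, by Proposition \ref{prop: units}(b). This is impossible, since they sum to zero. So $p$ is odd when $r=4$.

We claim that
\begin{equation}\label{eq: direction}
\text{if $x$ is contractible and $w_x\ne0$, then all weights of $M/x$ lie in $\gen{w_x}$.}
\end{equation}
If $p=2$, the binary weighting $w$ modulo $\gen{w_x}$ is zero at $x$, so it vanishes on $M/x$ by Lemma \ref{lem: unit} and Proposition \ref{prop: units}(b). If $p$ is odd, that proposition shows that every unit of $M/x$ is $\pm w_x$. When $r=4$, the claim then follows from Proposition \ref{prop: types}. When $r\ge5$, the weights of $M/x$ generate a group of order at most $p$ by minimality, and this group contains a unit if it is nonzero. So \eqref{eq: direction} holds.

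Suppose that $M$ has a non-spanning cocircuit $C$. Some cocircuit is disjoint from $C$, so for every $x\in C$ the weights of $M/x$ generate $\bF_p^2$. By Proposition \ref{prop: units}(d), $C$ contains a contractible point, so minimality gives $r=4$. Now $w$ is tame. Let $u$ be a unit, and apply Claim \ref{claim: partner} to a point of $B_u\cap C$. We obtain a contractible point $y$ of weight $\pm u$ in a non-spanning cocircuit. The weights of $M/y$ generate $\bF_p^2$, contrary to \eqref{eq: direction}.

So every cocircuit spans. Hence there are no seams, and all points are contractible. Let $Z$ be the support of $w$, and note that $Z$ spans $M$.

Suppose that $r\ge5$, and let $\ell$ be a line containing two points with independent weights. Apply the Sylvester--Gallai theorem to the image of $Z$ in $M/\ell$. We obtain planes $P_1,P_2$ through $\ell$, each meeting $Z-\ell$, such that $Z\cap\cl(P_1\cup P_2)\subseteq P_1\cup P_2$. If $x_i\in Z\cap(P_i-\ell)$ for $i=1,2$, then $x_1x_2$ has no other point of $Z$. So by \eqref{eq: direction}, all weights on $(P_1\cup P_2)-\ell$ lie in $\gen{w_{x_1}}$. For each $e\in\ell$, applying \eqref{eq: direction} to $w(x_1e/x_1)$ now gives $w_e\in\gen{w_{x_1}}$. This contradicts the choice of $\ell$.

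So $r=4$ and $p$ is odd. Take $h\in Z$, and let $Z'$ be the set of points with weight outside $\gen{w_h}$. This set spans. By the Sylvester--Gallai theorem in $M/h$, there are lines $\ell_1,\ell_2$ through $h$, each meeting $Z'$, such that $Z'\cap\cl(\ell_1\cup\ell_2)\subseteq\ell_1\cup\ell_2$. Fix $g\in Z'\cap\ell_2$. For $x\in Z\cap(\ell_1-h)$ we have $w(xg/x)\notin\gen{w_h}$, so $w_x\notin\gen{w_h}$ by \eqref{eq: direction}. Apply \eqref{eq: line} to $Z\cap\ell_1$. Each of $w(\ell_1/h)+w_h$ and $w(\ell_1/h)-w_h$ has the form $\pm w(\ell_1/x)\pm w_x$ for such a point $x$. By \eqref{eq: direction}, each therefore lies in $\gen{w_h}\cap\gen{w_x}=0$. So $2w_h=0$, a contradiction.
\end{proof}

Next we find short coflows in the $3$-connected case. We avoid a prescribed element in order to handle $2$-separations afterwards.

\begin{theorem}\label{thm: rooted}
If $M$ is admissible and $z\in E$, then $M$ has a short coflow that is zero at $z$.
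\end{theorem}
\begin{proof}
Let $w'$ be the universal weighting, and put $A=A(M)$. In rank two there are at least three points, and all weights agree up to sign. Rank three is Lemma \ref{lem: rank 3 short}. So let $r(M)\ge4$. Then $A$ is cyclic by Theorem \ref{thm: cyclic}. Suppose that the weights on $E-z$ are nonzero and distinct up to sign.

If $12A\ne0$, then the tame weighting $4w'$ has a unit $u$ with $3u\ne0$. By Lemma \ref{lem: six}, at least five points $e\ne z$ satisfy $4w'_e=\pm u$. But the equation $4a=u$ has at most four solutions in a cyclic group, a contradiction.

So $|A|$ divides $12$. Then $A$ has at most six nonzero elements up to sign, so $|E|\le7$. Since $A\ne0$, there is a nonzero balanced weighting over a prime field, and $M$ has no triad by Proposition \ref{prop: units}(a). Thus every hyperplane has at most three points, and $M$ is an orientation of $U_{4,7}$. Contracting a line through $z$ leaves five points with equal weights up to sign, a contradiction.
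\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: GSP}]
Every orientation of $M(K_4)$ comes from a directed graph, so each of its nonzero coflows has at least three nonzero entries. This proves one direction. For the other, it suffices to find a short coflow in each non-empty simple oriented matroid $M$ with no $M(K_4)$-minor.

Call a point $F'/F$ \emph{single} if $|F'-F|=1$. Choose a maximal flat $F$ such that $M/F$ has at least one single point and at most one point that is not single. The empty flat has this property, so $F$ exists. If $r(M/F)=1$, then $M$ has a coloop and we are done.

Suppose $M/F$ has a cover $(X,Y)$ by proper flats of order at most one. We may assume that all points outside $Y$ are single. Successively contract points of $Y$ outside the closure of $X$, until $X$ spans. Each step preserves the order of the cover, keeps $Y$ proper, and leaves the points outside $Y$ single. At the end $Y$ has rank at most one, contrary to the maximality of $F$.

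So $M/F$ is admissible. By Theorem \ref{thm: rooted}, it has a short coflow supported on single points. The corresponding combination of cocircuits of $M$ is a short coflow of $M$.
\end{proof}

The last step is due to Goddyn, Hochst\"attler, and Neudauer \cite{GHN}; we include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm: main}]
We use induction on $|E|$. Parallel elements agree up to sign in every coflow, so we may assume that $M$ is simple and non-empty. By Theorem \ref{thm: GSP}, there is a short coflow $y$, say with $y_e\ne0$. The contraction of $e$ is loopless, so by induction $M$ has a coflow $x$ with $x_e=0$ and all other entries in $\{\pm1,\pm2\}$. If $y$ has a second nonzero entry $y_f$, choose the sign of $y$ so that $|x_f+y_f|\in\{1,2\}$. Then $x+y$ is a nowhere-zero $3$-coflow.
\end{proof}

Since $M(K_4)$ is self-dual, we also obtain the following. The second statement answers a question left open in \cite{GPH}.

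\begin{corollary}
Every oriented matroid with no coloop and no $M(K_4)$-minor has a nowhere-zero $3$-flow. The class of generalized series-parallel oriented matroids is closed under duality, and membership in it depends only on the underlying matroid.
\end{corollary}

\section{Future Work}\label{sec: future}

\subsection{Nearby hyperplanes}

The short coflows found in \cite{GPH} for cobicircular matroids come from two hyperplanes whose symmetric difference has two elements. The proof of Lemma \ref{lem: rank 3 short} finds such a pair in rank three, but in higher rank our argument ends with the pigeonhole principle and does not produce one.

\begin{problem}
Does every simple orientable matroid of rank at least two with no $M(K_4)$-minor have hyperplanes $H_1,H_2$ with $|H_1\triangle H_2|=2$?
\end{problem}

\subsection{Larger cliques}

Proposition \ref{prop: types} uses the absence of $M(K_4)$ in an essential way, and excluding a larger clique places no restriction on minors of rank three. So the following problem seems to need a different approach.

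\begin{problem}
For each $t\ge5$, is there an integer $k$ such that every loopless oriented matroid with no $M(K_t)$-minor has a nowhere-zero $k$-coflow?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} I.~Albrecht and W.~Hochst\"attler. Lattice path matroids are 3-colorable. arXiv:1807.00585, 2018.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}. Cambridge University Press, second edition, 1999.

\bibitem{CH} L.~Chidiac and W.~Hochst\"attler. Positroids are 3-colorable. \emph{Studia Sci. Math. Hungar.}, 61:147--160, 2024.

\bibitem{DGJSS} G.~Drummond, Z.~Gershkoff, S.~Jowett, C.~Semple, and J.~Singh. Elastic elements in 3-connected matroids. \emph{Electron. J. Combin.}, 28, 2021. arXiv:2010.01797.

\bibitem{FW} S.~Felsner and H.~Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl. Math.}, 109:67--94, 2001.

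\bibitem{Gioan} E.~Gioan. Circuit-cocircuit reversing systems in regular matroids. \emph{Ann. Comb.}, 12:171--182, 2008.

\bibitem{GH} L.~Goddyn and W.~Hochst\"attler. Nowhere-zero flows in regular matroids and Hadwiger's conjecture. Technical Report feu-dmo031.13, FernUniversit\"at in Hagen, 2013.

\bibitem{GHN} L.~Goddyn, W.~Hochst\"attler, and N.~A. Neudauer. Bicircular matroids are 3-colorable. \emph{Discrete Math.}, 339:1425--1429, 2016.

\bibitem{GPH} S.~Guzm\'an-Pro and W.~Hochst\"attler. Oriented cobicircular matroids are GSP. arXiv:2209.06591, 2022.

\bibitem{Had} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{HNe} W.~Hochst\"attler and J.~Ne\v{s}et\v{r}il. Antisymmetric flows in matroids. \emph{European J. Combin.}, 27:1129--1134, 2006.

\bibitem{HNi} W.~Hochst\"attler and R.~Nickel. The flow lattice of oriented matroids. \emph{Contrib. Discrete Math.}, 2(1):67--85, 2007.

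\bibitem{KM} L.~M. Kelly and W.~O.~J. Moser. On the number of ordinary lines determined by $n$ points. \emph{Canad. J. Math.}, 10:210--219, 1958.

\bibitem{KR} L.~M. Kelly and R.~Rottenberg. Simple points in pseudoline arrangements. \emph{Pacific J. Math.}, 40:617--622, 1972.

\bibitem{Mel} E.~Melchior. \"Uber Vielseite der projektiven Ebene. \emph{Deutsche Math.}, 5:461--475, 1941.

\bibitem{Mot} T.~Motzkin. The lines and planes connecting the points of a finite set. \emph{Trans. Amer. Math. Soc.}, 70:451--464, 1951.

\bibitem{OAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{RS} J.~L. Ram\'irez Alfons\'in and D.~I. Stamate. Matroid minors: $M(K_4)$, $U_{d,2d}$, $F_7$ and $F_7^*$. arXiv:2611.39094, 2026.

\end{thebibliography}
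\end{document}
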